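\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\RTT}{\mathbf{RTT}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Ramsey--Tur\'an tiling thresholds for all cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha_r(G)$ be the largest size of a $K_r$-free vertex set in an $n$-vertex graph $G$. For all $k\ge3$, $2\le r\le k$ and $\eta>1-\frac rk$, we prove that if $\delta(G)\ge\eta n$ then $G$ has a $K_k$-tiling that misses $O(\alpha_r(G))$ vertices. If moreover $\alpha_r(G)=o(n)$ and each vertex lies in linearly many otherwise disjoint copies of $K_k$, then only $\floor{\frac1\eta}(k-1)$ vertices need be missed. This extends the clique theorems of Han, Morris, Wang and Yang from $r\in\{k-1,k\}$ to every $r$. We deduce that for $3\le r\le k-2$ the minimum degree threshold for a $K_k$-factor in graphs with $\alpha_r(G)=o(n)$ is asymptotically $n/(2-\varrho_r(k-1))$, where $\varrho_r(k-1)$ is a classical Ramsey--Tur\'an density. This was known for $r=k-2$ and for $r\ge\frac{3k}4$, and it settles the remaining cases of a problem of Nenadov and Pehova in terms of these densities. We also obtain the corresponding thresholds for graphs without large $r$-partite holes.
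\end{abstract}

\section{Introduction}

A \emph{$K_k$-tiling} of a graph $G$ is a family of vertex-disjoint $k$-cliques, and it is a \emph{$K_k$-factor} if it covers $V(G)$. By the theorem of Hajnal and Szemer\'edi \cite{HS}, a graph on $n\in k\N$ vertices with $\delta(G)\ge(1-\frac1k)n$ has a $K_k$-factor. The examples showing that this is sharp have large independent sets, and Balogh, Molla and Sharifzadeh \cite{BMS} asked how far the degree condition drops once such sets are excluded. Write $\alpha_r(G)$ for the largest size of a vertex set containing no $K_r$. Nenadov and Pehova \cite{NP} posed the following general form of the question.

\begin{problem}\label{prob}
Given $2\le r\le k$, what minimum degree forces a $K_k$-factor in a graph $G$ on $n\in k\N$ vertices with $\alpha_r(G)=o(n)$?
\end{problem}

Up to an error of $o(n)$, the answer is $\frac n2$ for $r\ge k-1$ \cite{BMS,NP}, and Knierim and Su \cite{KS} showed that it is $(1-\frac2k)n$ for $r=2$ and $k\ge4$. It was asked in \cite{KS,NP} whether the answer is always $\max\{\frac12,1-\frac rk\}n$. Chang, Han, Kim, Wang and Yang \cite{CHKWY} showed that it is not, because above this degree there can still be a vertex that lies in no $K_k$. Their bound involves the \emph{Ramsey--Tur\'an density}
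\[
\varrho_r(q):=\lim_{\alpha\to0}\limsup_{n\to\infty}\ \max\Big\{e(G)\big/\tbinom n2:\ v(G)=n,\ K_q\not\subset G,\ \alpha_r(G)\le\alpha n\Big\}
\]
for $q>r$; we set $\varrho_r(r):=0$.

\begin{theorem}[\cite{CHKWY}]\label{thm:CHKWY}
For $\frac{3k}4\le r<k$, the answer to Problem~\ref{prob} is $\big(\frac1{2-\varrho_r(k-1)}+o(1)\big)n$.
\end{theorem}

Chen, Han and Yang \cite{CHY} then proved that the answer is $(\frac12+o(1))n$ for $r=k-2$, and singled out $(r,k)=(3,6)$ as the next open case. Han, Hu, Wang and Yang \cite{HHWY} treated all $r$ and $k$ under a stronger hypothesis of the form $\alpha_r(G)\le n^{1-o(1)}$. To our knowledge, Problem~\ref{prob} has remained open whenever $3\le r<\frac{3k}4$ and $r\le k-3$.

\subsection{Quasiperfect tilings}

Below degree $\frac n2$, a disjoint union of cliques need not have a factor. Han, Morris, Wang and Yang \cite{HMWY} introduced the following notions, which allow for exactly this example.

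\begin{defn}
A $K_k$-tiling is \emph{$\eta$-quasiperfect} if it misses at most $\floor{\frac1\eta}(k-1)$ vertices. The \emph{Ramsey--Tur\'an tiling threshold} $\RTT_r(K_k)$ is the largest $\eta_0\ge0$ such that, whenever $0<\eta<\eta_0$, $\alpha>0$ and $n$ is sufficiently large, some $n$-vertex graph $G$ with $\delta(G)\ge\eta n$ and $\alpha_r(G)\le\alpha n$ has no $\eta$-quasiperfect $K_k$-tiling.
\end{defn}

If $\eta>\frac12$ and $k\mid n$, then an $\eta$-quasiperfect tiling is a factor. Extending a theorem of Balogh, McDowell, Molla and Mycroft \cite{BMMM} on triangles, the authors of \cite{HMWY} proved that $\RTT_k(K_k)=0$ and $\RTT_{k-1}(K_k)=\frac1k$. They also proved the lower bound in the following conjecture.

\begin{conj}[\cite{HMWY}]\label{conj}
For $k\ge3$ and $1\le r\le k$ we have $\RTT_r(K_k)=1-\frac rk$.
\end{conj}

The conjecture holds for $r\in\{1,2,k-1,k\}$ by \cite{HS,KS,HMWY}, but the uncovered vertices of \cite{CHKWY} show that it cannot hold in general.

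\subsection{Our results}

Our main theorem says that a failure to cover single vertices is the only way in which Conjecture~\ref{conj} can fail. Following \cite{HMWY}, a \emph{fan} of size $m$ at a vertex $v$ is a family of $m$ disjoint $(k-1)$-cliques in $N(v)$.

\begin{theorem}\label{thm:main}
Let $k\ge3$, $2\le r\le k$, $1-\frac rk<\eta\le1$ and $\gamma>0$. There is $\alpha>0$ such that the following holds. If $G$ is an $n$-vertex graph with $\delta(G)\ge\eta n$ and $\alpha_r(G)\le\alpha n$, and there is a fan of size at least $\gamma n$ at every vertex, then $G$ has an $\eta$-quasiperfect $K_k$-tiling.
\end{theorem}

For $r\ge k-1$ the fans can be found greedily, so we recover both clique theorems of \cite{HMWY}. Without any covering hypothesis, the degree in Conjecture~\ref{conj} is still the threshold for covering almost all vertices.

\begin{theorem}\label{thm:almost}
Let $k\ge3$, $2\le r\le k$ and $\mu>0$. There is a constant $C$ such that every $n$-vertex graph $G$ with $\delta(G)\ge(1-\frac rk+\mu)n$ has a $K_k$-tiling that misses at most $C\alpha_r(G)$ vertices.
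\end{theorem}

The constant $1-\frac rk$ is best possible in both theorems (Proposition~\ref{prop:space}). If $r\le k-2$ and $1-\frac rk+\mu<\frac1{2-\varrho_r(k-1)}$, then the number of missed vertices in Theorem~\ref{thm:almost} is also optimal up to the value of $C$ (Proposition~\ref{prop:cover}). Theorem~\ref{thm:main} gives all the remaining tiling thresholds for cliques.

\begin{theorem}\label{thm:RTT}
For $2\le r\le k-2$ we have
\[
\RTT_r(K_k)=\max\Big\{1-\frac rk,\ \frac1{2-\varrho_r(k-1)}\Big\},
\]
and $(\RTT_r(K_k)+o(1))n$ is the answer to Problem~\ref{prob}. If $r\ge3$, then the maximum equals $\frac1{2-\varrho_r(k-1)}$. This is strictly larger than $1-\frac rk$, except possibly when $r=3$ and $k\equiv1\pmod3$.
\end{theorem}

The two lower bounds are due to \cite{HMWY} and \cite{CHKWY}, and a formula of the same shape appears in \cite{HHWY} under the stronger hypothesis used there. Our contribution is the upper bound and the comparison of the two terms. The density $\varrho_r(k-1)$ is unknown in general, and we do not determine it. However, it is known that $\varrho_r(rt+1)=1-\frac1t$ \cite{EHSSS}, and that $\varrho_3(3t+2)=\frac{5t-4}{5t+1}$ and $\varrho_4(4t+2)=\frac{7t-6}{7t+1}$ \cite{LRSS}. This gives the following explicit values.

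\begin{cor}
For all $t\ge1$ and $r\ge3$,
\[
\RTT_r(K_{rt+2})=\frac t{t+1},\qquad \RTT_3(K_{3t+3})=\frac{5t+1}{5t+6},\qquad \RTT_4(K_{4t+3})=\frac{7t+1}{7t+8}.
\]
In particular, the answer to Problem~\ref{prob} for $(r,k)=(3,6)$ is $(\frac6{11}+o(1))n$.
\end{cor}

\subsection{Forbidding large holes}

An \emph{$r$-partite hole} of size $s$ consists of $r$ disjoint $s$-sets of vertices such that no $K_r$ has a vertex in each. Let $\alpha_r^*(G)$ be the largest size of such a hole, so that
\begin{equation}\label{eq:holes}
\alpha_r(G)<r(\alpha_r^*(G)+1).
\end{equation}
Define $\varrho_r^*(q)$ like $\varrho_r(q)$, with $\alpha_r^*$ in place of $\alpha_r$. As in \cite{HMWY}, define $\RTT_r^*(K_k)$ like $\RTT_r(K_k)$, but with $\alpha_r^*$ in place of $\alpha_r$, with $n\in k\N$, and with factors in place of quasiperfect tilings. It is known that $\RTT^*_k(K_k)=0$ \cite{NP} and $\RTT_2^*(K_3)=\frac12$ \cite{HMWY}, and the intermediate range for larger cliques was raised as a problem in \cite{HMWY}.

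\begin{theorem}\label{thm:holes}
For $2\le r\le k-1$ we have $\RTT^*_r(K_k)=\max\big\{1-\frac rk,\frac1{2-\varrho_r^*(k-1)}\big\}$. In particular, $\RTT^*_{k-1}(K_k)=\frac12$ for every $k\ge3$.
\end{theorem}

\subsection*{Notation}

Throughout, $k\ge3$ and $2\le r\le k$ are fixed, and all constants may depend on them. Tilings and factors consist of copies of $K_k$. We identify cliques with their vertex sets, and say that a set $S$ has a factor if $G[S]$ does. Every vertex counts as one of its own non-neighbours. We write $x\ll y$ to mean that $x$ is sufficiently small in terms of $y$.

An $n$-vertex graph $G$ is a \emph{$(\mu,\alpha)$-graph} if $\delta(G)\ge(1-\frac rk+\mu)n$ and $\alpha_r(G)\le\alpha n$. Since $\alpha_r(G)\ge1$, this forces $n\ge1/\alpha$, so $n$ is large whenever $\alpha$ is small.

\section{Proof strategy and organisation of the paper}\label{sec:strategy}

As in \cite{HMWY}, we combine an almost perfect tiling with an absorbing set. We do not use the regularity lemma.

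\begin{prop}[Almost perfect tilings]\label{prop:almost}
For all $\mu,\eps>0$ there is $\alpha>0$ such that every $n$-vertex $(\mu,\alpha)$-graph has a tiling that misses at most $\eps n$ vertices.
\end{prop}

\begin{prop}[Absorbing sets]\label{prop:absorb}
For all $1-\frac rk<\eta\le1$ and $\gamma,\nu>0$ there are $\alpha,\xi>0$ such that every graph $G$ satisfying the hypotheses of Theorem~\ref{thm:main} contains a set $A$ of at most $\nu n$ vertices with the following property. For every $U\subset V(G)\setminus A$ with $|U|\le\xi n$, the graph $G[A\cup U]$ has an $\eta$-quasiperfect tiling.
\end{prop}

Both proofs use the following simple fact. It lets us trade fewer than $r$ vertices of a clique for $r$ new ones, which is a classical way of growing cliques in Ramsey--Tur\'an theory (compare \cite{EHSSS}).

\begin{fact}\label{fact}
Let $\mu>0$, let $Q$ be a set of at most $k$ vertices and let $X$ be a non-empty set of vertices. Suppose that the average of $|Q\setminus N(x)|$ over $x\in X$ is at most $r-k\mu$. Then some $Q'\subset Q$ with $|Q\setminus Q'|\le r-1$ has at least $2^{-k}\mu|X|$ common neighbours in $X$.
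\end{fact}

\begin{proof}
By Markov's inequality, at least $\frac{k\mu}r|X|\ge\mu|X|$ vertices $x\in X$ satisfy $|Q\setminus N(x)|\le r-1$. The set $Q\cap N(x)$ takes at most $2^k$ values.
\end{proof}

The key to Proposition~\ref{prop:almost} is to consider a smallest fractional cover of almost all vertices by cliques of size \emph{at most} $k$. If it uses more than $\frac nk$ cliques, then Fact~\ref{fact}, applied to the vertices of largest dual weight, produces a violated dual constraint. For Proposition~\ref{prop:absorb}, we use copies of $K_{k+1}$ to move an uncovered vertex around the graph.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu:=\eta-(1-\frac rk)$, take $\xi$ from Proposition~\ref{prop:absorb} with $\nu=\frac\mu2$, and let $\alpha$ be sufficiently small. Let $A$ be the set given by that proposition. Then $G-A$ is a $(\frac\mu2,2\alpha)$-graph, so by Proposition~\ref{prop:almost} it has a tiling missing a set $U$ of at most $\xi n$ vertices. Add an $\eta$-quasiperfect tiling of $G[A\cup U]$.
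\end{proof}

To treat Theorems~\ref{thm:RTT} and~\ref{thm:holes} together, we let $(a,\varrho)$ denote either $(\alpha_r,\varrho_r)$ or $(\alpha_r^*,\varrho_r^*)$.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:RTT} and~\ref{thm:holes}]
Let $r\le k-1$ and let $\eta\le1$ exceed both $1-\frac rk$ and $\frac1{2-\varrho(k-1)}$. Then $\eta>\frac12$ and $1-\frac{1-\eta}\eta>\varrho(k-1)$. Choose $\gamma>0$ such that
\[
\eta-k\gamma>\tfrac12\qquad\text{and}\qquad d:=1-\frac{1-\eta}{\eta-k\gamma}>\varrho(k-1).
\]
Let $\alpha$ be sufficiently small and $n$ sufficiently large, and let $G$ be an $n$-vertex graph with $\delta(G)\ge\eta n$ and $a(G)\le\alpha n$.

Suppose that a maximal fan at some vertex $v$ has size less than $\gamma n$, and let $S$ be the set of neighbours of $v$ outside this fan. Then $|S|\ge(\eta-k\gamma)n$, so $\delta(G[S])\ge d|S|$ and $a(G[S])\le2\alpha|S|$. Hence $G[S]$ contains $K_{k-1}$. This follows from the definition of $\varrho(k-1)$ if $r<k-1$, and is immediate if $r=k-1$. This contradicts maximality.

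So Theorem~\ref{thm:main} applies, using \eqref{eq:holes} if $a=\alpha_r^*$. It gives a tiling missing at most $k-1$ vertices, which is a factor if $k\mid n$.
\end{proof}

Section~\ref{sec:absorb} reduces Proposition~\ref{prop:absorb} to a partition lemma, which is proved in Section~\ref{sec:partition} with the help of Proposition~\ref{prop:almost}. Section~\ref{sec:almost} is independent of these two sections, and proves Proposition~\ref{prop:almost} and Theorem~\ref{thm:almost}. Section~\ref{sec:constructions} gives the lower bounds and completes the proofs of Theorems~\ref{thm:RTT} and~\ref{thm:holes}.

\section{Absorbing sets}\label{sec:absorb}

We use the notion of reachability due to Lo and Markstr\"om \cite{LM}, essentially in the form of \cite{HMWY}.

\begin{defn}
A \emph{connector} for distinct vertices $u,v$ is a set $S\subset V(G)\setminus\{u,v\}$ such that both $S\cup\{u\}$ and $S\cup\{v\}$ have factors. We call $u,v$ \emph{$(m,t)$-reachable} if for every set $W$ of at most $m$ vertices they have a connector of size at most $t$ that avoids $W$. A set is \emph{$(m,t)$-closed} if any two of its vertices are $(m,t)$-reachable in $G$.
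\end{defn}

\begin{lemma}\label{lem:partition}
For all $1-\frac rk<\eta\le1$ and $\gamma>0$ there are $\alpha,\beta>0$ and $t\in\N$ such that every graph $G$ satisfying the hypotheses of Theorem~\ref{thm:main} has disjoint vertex sets $V_1,\dots,V_C$, where $C\le\floor{\frac1\eta}$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item At most $\frac\gamma2n$ vertices lie outside $V_1\cup\dots\cup V_C$.
\item Each $V_i$ is $(\beta n,t)$-closed.
\item Each $V_i$ contains at least $\beta n$ disjoint copies of $K_k$.
\end{enumerate}
\end{lemma}

We also need Montgomery's robustly matchable template. His lemma is the case $b=m$ below, and the other cases follow by deleting vertices of $X$.

\begin{lemma}[\cite{Mont}]\label{lem:template}
For all sufficiently large $m$ and all $0\le b\le m$ there is a bipartite graph of maximum degree at most $100$ with classes $X\cup Y$ and $Z$, where $|X|=m+b$, $|Y|=2m$ and $|Z|=3m$, such that for every $m$-set $X'\subset X$ there is a perfect matching between $X'\cup Y$ and $Z$.
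\end{lemma}

The next proof follows the scheme of \cite{NP,HMWY}, except that the fan at a vertex need not stay within one part.

\begin{proof}[Proof of Proposition~\ref{prop:absorb}]
Take $\beta$, $t$ and $V_1,\dots,V_C$ from Lemma~\ref{lem:partition}. Choose $\alpha\ll p\ll\beta,\frac1t,\gamma,\nu$, and put $b:=\floor{p^{k+1}n}$ and $\xi:=p^{k+1}/(2k)$.

\begin{claim}\label{clm:absorber}
For every $k$-set $S\subset V_i$ and every set $W$ with $|W|\le\frac\beta2n$, there is a set $A_S$ of at most $k(t+1)$ vertices, disjoint from $S\cup W$, such that both $A_S$ and $A_S\cup S$ have factors.
\end{claim}

Indeed, write $S=\{s_1,\dots,s_k\}$, and use (iii) to find a clique $T=\{s_1',\dots,s_k'\}\subset V_i$ avoiding $S\cup W$. By (ii) we can successively choose disjoint connectors $S_j$ for $s_j,s_j'$, each of size at most $t$ and avoiding $S\cup T\cup W$. Let $A_S:=T\cup S_1\cup\dots\cup S_k$. The sets $S_j\cup\{s_j'\}$ give a factor of $A_S$. The sets $S_j\cup\{s_j\}$ together with $T$ give a factor of $A_S\cup S$. This proves the claim.

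By (i), every vertex of $G$ has a fan of size at least $\frac\gamma2n$ inside $V_1\cup\dots\cup V_C$. Let $X$ contain each vertex of this union independently with probability $p$, and put $X_i:=X\cap V_i$. Both $p^{k-1}\frac\gamma2n$ and $p^k\beta n$ are at least $4b$. So by Chernoff's inequality we can fix $X$ such that
\begin{itemize}
\item $|X|\le2pn$;
\item every vertex of $G$ has a fan of size $2b$ inside $X$;
\item every $X_i$ contains $2b$ disjoint copies of $K_k$.
\end{itemize}

Put $m_i:=|X_i|-b\ge b$. Inside $V_i\setminus X$ choose a set $Y_i$ of $2m_i$ vertices and a family $\mathcal Z_i$ of $3m_i$ disjoint $(k-1)$-sets avoiding $Y_i$. There is room for this, as $3k|X|\le\beta n\le|V_i|$. Let $T_i$ be a copy of the template from Lemma~\ref{lem:template} with classes $X_i\cup Y_i$ and $\mathcal Z_i$. Each edge $e=\{x,Z\}$ of $T_i$ determines a $k$-set $S_e:=\{x\}\cup Z\subset V_i$, and the templates have at most $600pn$ edges in total.

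Using Claim~\ref{clm:absorber}, greedily choose the sets $A_{S_e}$ to be disjoint from each other and from all $X_i$, all $Y_i$ and all members of the families $\mathcal Z_i$. Let $A$ be the union of all these sets. The greedy choice succeeds, and $|A|\le\nu n$, because we use at most
\[
6kpn+600k(t+1)pn\le\min\{\nu,\tfrac\beta2\}n
\]
vertices altogether. We note that
\begin{equation}\label{eq:flexible}
\text{if $Q\subset X$ and $|Q\cap X_i|=b$ for all $i$, then $A\setminus Q$ has a factor.}
\end{equation}
To see this, take in each $T_i$ a perfect matching between $(X_i\setminus Q)\cup Y_i$ and $\mathcal Z_i$. Use a factor of $A_{S_e}\cup S_e$ for each matching edge $e$, and a factor of $A_{S_e}$ for every other edge.

Now let $U\subset V(G)\setminus A$ satisfy $|U|\le\xi n\le b/k$. Greedily cover each $u\in U$ by a $K_k$ formed with a member of its fan in $X$. This uses at most $b$ vertices of $X$. Next, for each $i$, keep adding disjoint copies of $K_k$ inside $X_i$ as long as at most $b-k$ vertices of $X_i$ have been used. Finally, discard at most $k-1$ unused vertices of $X_i$, so that exactly $b$ vertices of $X_i$ are used or discarded. By \eqref{eq:flexible}, the rest of $A$ has a factor. Only the discarded vertices are missed, and there are at most $C(k-1)$ of them.
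\end{proof}

\section{Finding a closed partition}\label{sec:partition}

In this section we prove Lemma~\ref{lem:partition}. We first find copies of $K_{k+1}$ in prescribed places. We then show that large sets of vertices contain reachable pairs, and use this to build the partition.

\subsection{Locating large cliques}

\begin{lemma}\label{lem:root}
Let $\alpha\ll\mu,\eps$ and let $G$ be an $n$-vertex $(\mu,\alpha)$-graph. Then every set $X$ of at least $\eps n$ vertices meets a $(k-r+1)$-clique that has at least $2^{-k}\mu n$ common neighbours. In particular, $X$ meets a copy of $K_{k+1}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:almost}, $G$ has a tiling with $m\ge(1-\frac\mu2)\frac nk$ cliques. Each vertex has at most $(\frac rk-\mu)n\le(r-\frac{k\mu}2)m$ non-neighbours. So for some clique $Q$ of the tiling, the average of $|Q\setminus N(x)|$ over $x\in X$ is at most $r-\frac{k\mu}2$. By Fact~\ref{fact}, some $k-r+1$ vertices of $Q$ have more than $\alpha n$ common neighbours in $X$, and these contain an $r$-clique $B$. Hence $B\subset X$ extends to a $k$-clique $T$.

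The average of $|T\setminus N(x)|$ over all $x\in V(G)$ is at most $r-k\mu$. By Fact~\ref{fact}, some $T'\subset T$ with $|T\setminus T'|\le r-1$ has at least $2^{-k}\mu n$ common neighbours. As $|B|=r$, the set $T'$ meets $B$, and any $(k-r+1)$-subset of $T'$ meeting $B$ is as required. Adding an $r$-clique from its common neighbourhood gives a $K_{k+1}$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\alpha\ll\mu,\eps$ and let $G$ be an $n$-vertex $(\mu,\alpha)$-graph. If $A\subset V(G)$ and $\eps n\le|A|\le\delta(G)-\mu n$, then some copy of $K_{k+1}$ meets both $A$ and $B:=V(G)\setminus A$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:root}, $A$ meets a $K_{k+1}$, and therefore contains it. Let $Q$ be a largest clique in $A$, and let $q:=|Q|\ge k+1$. Every vertex of $Q$ has at least $\mu n$ neighbours in $B$, while every vertex of $B$ has fewer than $k$ neighbours in $Q$. Hence $q\le\ell:=k/\mu$.

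Split each of $A$ and $B$ into classes according to the value of $Q\cap N(x)$. Call a vertex \emph{typical} if its class has more than $\alpha n$ elements, and hence contains an $r$-clique. At most $2^{\ell+1}\alpha n$ vertices are not typical.

A typical $x\in A$ has $|Q\setminus N(x)|\ge r$, since otherwise $Q\cap N(x)$ and an $r$-clique from the class of $x$ form a larger clique in $A$. A typical $x\in B$ has $|Q\cap N(x)|\le k-r$, since otherwise we obtain in the same way a $K_{k+1}$ meeting both $A$ and $B$. Therefore
\[
\sum_{x\in V(G)}|Q\setminus N(x)|\ge r|A|+(q-k+r)|B|-\ell2^{\ell+1}\alpha n=rn+(q-k)|B|-\ell2^{\ell+1}\alpha n.
\]
On the other hand, $n-\delta(G)$ is at most $(\frac rk-\mu)n$ and at most $|B|$. So the same sum is at most
\[
q(n-\delta(G))\le(r-k\mu)n+(q-k)|B|.
\]
This is a contradiction, as $\alpha\ll\mu$.
\end{proof}

\subsection{Finding reachable pairs}

\begin{lemma}\label{lem:pairs}
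Let $c:=2^{-k}\mu/(2k)$, $L:=\ceil{2/c^{k-1}}$ and $t_0:=(k-1)(2k+1)$, and let $\alpha\ll\beta_0\ll\mu,\gamma$. Let $G$ be an $n$-vertex $(\mu,\alpha)$-graph with a fan of size at least $\gamma n$ at every vertex. Then among any $L$ vertices of $G$, some two are $(\beta_0n,t_0)$-reachable.
\end{lemma}

\begin{proof}
A \emph{flower} at a vertex $u$ consists of disjoint $(k-r+1)$-cliques $R_1,\dots,R_{k-1}$ not containing $u$, each with at least $cn$ common neighbours, together with vertices $s_i\in R_i$ such that $\{u,s_1,\dots,s_{k-1}\}$ is a clique.

\begin{claim}\label{clm:flower}
For every vertex $u$ and every set $W$ with $|W|\le2L^2\beta_0n$, there is a flower at $u$ whose cliques $R_i$ avoid $W$.
\end{claim}

To see this, put each vertex outside $W\cup\{u\}$ independently and uniformly into one of $k-1$ classes $X_1,\dots,X_{k-1}$. At least $\frac\gamma2n$ members of the fan at $u$ avoid $W$. Let $\gamma':=\gamma/(4k^k)$. By Chernoff's inequality, we can fix the classes so that
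\begin{itemize}
\item each $X_i$ has at least $\frac nk$ vertices and induces a $(\frac\mu2,k\alpha)$-graph;
\item at least $\gamma'n$ members of the fan at $u$ have one vertex in each class.
\end{itemize}
Call $s\in X_i$ \emph{bad} if it lies in no $(k-r+1)$-clique of $G[X_i]$ with at least $cn$ common neighbours. By Lemma~\ref{lem:root} applied to $G[X_i]$, each class has fewer than $\gamma'n/k$ bad vertices. So one of the $\gamma'n$ members of the fan above has no bad vertex. This gives a flower with $R_i\subset X_i$, and proves the claim.

Suppose now that no two of $u_1,\dots,u_L$ are $(\beta_0n,t_0)$-reachable. For each pair, fix a set of at most $\beta_0n$ vertices that meets all its connectors of size at most $t_0$. Let $W$ be the union of these sets and $\{u_1,\dots,u_L\}$, so that $|W|\le L^2\beta_0n$. By Claim~\ref{clm:flower}, we can choose flowers at $u_1,\dots,u_L$ whose cliques are pairwise disjoint and avoid $W$.

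To each flower associate the product of the common neighbourhoods of its $k-1$ cliques. This is a subset of $V(G)^{k-1}$ of density at least $c^{k-1}\ge2/L$. By inclusion--exclusion, two of these $L$ products intersect in density at least $1/L^2$. Say they belong to the flowers $(R_i,s_i)_i$ at $u$ and $(R_i',s_i')_i$ at $u'$. Then $R_i\cup R_i'$ has at least $n/L^2$ common neighbours for every $i$.

Any set of at least $(r+1)(\alpha_r(G)+1)$ vertices contains two $r$-cliques sharing exactly one vertex. Indeed, it contains $\alpha_r(G)+1$ disjoint $r$-cliques, and a set formed by taking one vertex from each of them contains a further $r$-clique. So for $i=1,\dots,k-1$ in turn we can choose $r$-cliques $B_i,B_i'$ with $|B_i\cap B_i'|=1$ in the common neighbourhood of $R_i\cup R_i'$, avoiding $W$, both flowers and all earlier choices.

The set $P_i:=R_i\cup B_i\cup B_i'\cup R_i'$ is the union of two copies of $K_{k+1}$ sharing exactly one vertex. Hence deleting any vertex from $P_i$ leaves a set with a factor. Let $S:=P_1\cup\dots\cup P_{k-1}$, so that $|S|=t_0$. The clique $\{u,s_1,\dots,s_{k-1}\}$ and the factors of the sets $P_i\setminus\{s_i\}$ form a factor of $S\cup\{u\}$. By symmetry, $S\cup\{u'\}$ has a factor too. So $S$ is a connector for $u,u'$ that avoids $W$, a contradiction.
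\end{proof}

\subsection{Proof of Lemma~\ref{lem:partition}}

We start from a maximal set of pairwise unreachable vertices, as in \cite{Han,HMWY}. Lemma~\ref{lem:cross} then takes the place of the merging process used there.

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Let $C_0:=\floor{\frac1\eta}$, and choose $\mu>0$ with
\[
\eta\ge\max\Big\{1-\frac rk,\ \frac1{C_0+1}\Big\}+4\mu.
\]
Take $L$ and $t_0$ from Lemma~\ref{lem:pairs}, and choose $\alpha\ll\beta_0\ll\eps\ll\mu,\gamma,\frac1L$. For $0\le j<L$ put $\beta_{j+1}:=\beta_j/2$ and $t_{j+1}:=2t_j+k+1$. Write $u\sim_jv$ if $u$ and $v$ are $(\beta_jn,t_j)$-reachable, and note that $u\sim_jv$ implies $u\sim_{j+1}v$.

Let $d_j$ be the largest size of a set in which no two vertices are related by $\sim_j$. By Lemma~\ref{lem:pairs} we have $L>d_0\ge d_1\ge\dots\ge1$. So there is $j<L$ with $d_j=d_{j+1}=:d$. Fix vertices $v_1,\dots,v_d$, no two of which are related by $\sim_{j+1}$, and define
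\[
N_i:=\{u\notin\{v_1,\dots,v_d\}:u\sim_jv_i\},\qquad U_i:=N_i\setminus\bigcup_{l\ne i}N_l.
\]
As $d_j=d$, the sets $N_i$ cover $V(G)\setminus\{v_1,\dots,v_d\}$. Moreover, each $U_i$ is $(\beta_jn,t_j)$-closed. Indeed, two vertices of $U_i$ not related by $\sim_j$, together with the $v_l$ for $l\ne i$, would show that $d_j>d$.

For $i\ne l$, an \emph{$(i,l)$-bridge} is a set $D\subset V(G)\setminus\{v_1,\dots,v_d\}$ that meets both $N_i$ and $N_l$ and is either a single vertex or a copy of $K_{k+1}$. Fix a set $W_{il}$ of at most $\beta_{j+1}n$ vertices meeting every connector for $v_i,v_l$ of size at most $t_{j+1}$.

\begin{claim}\label{clm:bridge}
The set $W_{il}$ meets every $(i,l)$-bridge.
\end{claim}

Suppose that an $(i,l)$-bridge $D$ avoids $W_{il}$, and take $x\in D\cap N_i$ and $y\in D\cap N_l$. Choose disjoint connectors $S$ for $v_i,x$ and $S'$ for $v_l,y$, each of size at most $t_j$ and avoiding $W_{il}\cup D\cup\{v_i,v_l\}$. The sets $S\cup\{v_i\}$, $S'\cup\{y\}$ and $D\setminus\{y\}$ have factors. So do $S'\cup\{v_l\}$, $S\cup\{x\}$ and $D\setminus\{x\}$. Thus $S\cup S'\cup D$ is a connector for $v_i,v_l$ of size at most $t_{j+1}$ that avoids $W_{il}$. This contradiction proves the claim.

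Let $W^*$ be the union of $\{v_1,\dots,v_d\}$ and all the sets $W_{il}$. By Claim~\ref{clm:bridge}, the sets $U_i\setminus W^*$ partition $V(G)\setminus W^*$, and no $K_{k+1}$ in $G-W^*$ meets two of them. Let $V_1,\dots,V_C$ be those of size at least $2\eps n$, and let $G'$ be the subgraph induced by their union. The number of vertices outside $G'$ is at most
\[
L^2\beta_0n+2L\eps n\le\min\{\mu,\tfrac\gamma2\}n.
\]
So (i) and (ii) hold with $\beta:=\beta_L$ and $t:=t_L$.

The graph $G'$ is a $(\mu,2\alpha)$-graph with $\delta(G')\ge(\eta-\mu)n$. Lemma~\ref{lem:cross} applied to $G'$ shows that each $V_i$ has more than $(\eta-2\mu)n>n/(C_0+1)$ vertices. Hence $C\le C_0$.

Finally, let $W$ be any set of at most $\eps n$ vertices. Then $G'-W$ is also a $(\mu,2\alpha)$-graph. By Lemma~\ref{lem:root} it has a $K_{k+1}$ meeting $V_i\setminus W$, and this clique must lie in $V_i$. So we can greedily find at least $\eps n/k\ge\beta n$ disjoint copies of $K_k$ in $V_i$, which proves (iii).
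\end{proof}

\section{Almost perfect tilings}\label{sec:almost}

\subsection{Fractional tilings}

A \emph{fractional tiling} $f$ gives non-negative weights to the $k$-cliques of $G$ so that the total weight at each vertex is at most $1$. We write $|f|$ for the sum of all weights, and $f(uv)$ for the total weight of the cliques containing two distinct vertices $u,v$. Fractional tilings were applied to the case $r=2$ in \cite{KS}, and linear programming duality has been used for other tiling problems, for example in \cite{MS}.

\begin{lemma}\label{lem:frac}
Let $0<\mu,\eps<1$ and let $G$ be an $n$-vertex graph with $\delta(G)\ge(1-\frac rk+\mu)n$ and $\alpha_r(G)<2^{-k}\mu\eps n$. Then $G$ has a fractional tiling $f$ with $|f|\ge(1-k\eps)\frac nk$.
\end{lemma}

\begin{proof}
Let $Q$ range over the cliques of $G$ with $1\le|Q|\le k$. Consider the following linear program in variables $x_Q\ge0$ and $z_u\ge0$:
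\[
\text{minimise }\sum_Qx_Q\quad\text{subject to}\quad z_u+\sum_{Q\ni u}x_Q=1\ \ (u\in V(G)),\qquad\sum_uz_u\le\eps n.
\]
It is feasible, since single vertices are cliques. Write $y(Q):=\sum_{u\in Q}y_u$. The dual program, in variables $y_u\in\mathbb R$ and $M\ge0$, is
\[
\text{maximise }\sum_uy_u-\eps nM\quad\text{subject to}\quad y(Q)\le1\ \text{ for all }Q,\qquad y_u\le M\ \text{ for all }u.
\]
Fix optimal solutions $(x,z)$ and $(y,M)$, and let $\sigma$ be their common value. We claim that $\sigma\le\frac nk$.

Suppose that $\sigma>\frac nk$. As $\sigma\le nM$, we have $M>\frac1k$. By complementary slackness, $\sum_uz_u=\eps n$, and $y_u=M$ whenever $z_u>0$. Since $z_u\le1$, the set $X:=\{u:y_u=M\}$ has at least $\eps n$ elements. Every vertex $u$ satisfies
\[
\sum_Qx_Q\,|Q\setminus N(u)|=\sum_{v\notin N(u)}(1-z_v)\le\Big(\frac rk-\mu\Big)n\le(r-k\mu)\sum_Qx_Q.
\]
Averaging over $u\in X$, we find a clique $Q$ with $x_Q>0$ for which the average of $|Q\setminus N(u)|$ over $u\in X$ is at most $r-k\mu$. Complementary slackness gives $y(Q)=1$. By Fact~\ref{fact}, some $Q'\subset Q$ with $|Q\setminus Q'|\le r-1$ has more than $\alpha_r(G)$ common neighbours in $X$. Let $B$ be an $r$-clique among them. Every vertex of $B$ has the largest possible weight $M$. There are two cases.
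\begin{itemize}
\item Suppose that $|Q|<k$. Add $|Q\setminus Q'|+1$ vertices of $B$ to $Q'$. The result is a clique of size at most $k$ and weight at least $y(Q)+M>1$.
\item Suppose that $|Q|=k$. As $y(Q)=1<kM$, some $w\in Q$ has $y_w<M$. Let $Q'':=Q'\setminus\{w\}$, so that $|Q\setminus Q''|\le r$. Add $|Q\setminus Q''|$ vertices of $B$ to $Q''$. The result is a clique of size $k$ and weight at least $y(Q)+M-y_w>1$.
\end{itemize}
In both cases a dual constraint is violated. This proves the claim.

We have $\sum_Qx_Q|Q|\ge(1-\eps)n$, so
\[
\sum_Qx_Q(k-|Q|)\le k\sigma-(1-\eps)n\le\eps n.
\]
Hence the cliques of size less than $k$ have total weight at most $\eps n$, and contribute at most $(k-1)\eps n$ to $\sum_Qx_Q|Q|$. The restriction $f$ of $x$ to the $k$-cliques therefore satisfies $k|f|\ge(1-k\eps)n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:almost}}

We round using Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem, applied to the hypergraph of $k$-cliques.

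\begin{theorem}[\cite{Kahn}]\label{thm:Kahn}
For every $\eps>0$ there is $\zeta>0$ such that the following holds. If a graph has a fractional tiling $f$ with $f(uv)\le\zeta$ for all distinct vertices $u,v$, then it has a tiling with at least $(1-\eps)|f|$ cliques.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:almost}]
We may assume that $\eps<1$. Take $\zeta$ from Theorem~\ref{thm:Kahn} for $\frac\eps2$, let $D:=\ceil{2/\zeta}$, and choose $\alpha\ll\mu,\eps,\frac1D$. We construct fractional tilings $f_1,\dots,f_D$ in turn.

Given $f_1,\dots,f_{i-1}$, let $H_i$ be the graph of pairs $uv$ with $\sum_{j<i}f_j(uv)\ge1$. Since $\sum_vf_j(uv)\le k-1$ for all $u$ and $j$, we have $\Delta(H_i)<kD$. Let $G_i$ be obtained from $G$ by deleting the edges of $H_i$. A $K_r$-free set of $G_i$ splits into at most $kD$ independent sets of $H_i$, and each of these is $K_r$-free in $G$. So $G_i$ is a $(\frac\mu2,kD\alpha)$-graph. By Lemma~\ref{lem:frac}, it has a fractional tiling $f_i$ with $|f_i|\ge(1-\frac\eps2)\frac nk$.

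A pair receives no more weight once its total has reached $1$. Hence $f:=\frac1D\sum_if_i$ satisfies $f(uv)\le2/D\le\zeta$ for all pairs. By Theorem~\ref{thm:Kahn}, $G$ has a tiling covering at least $(1-\frac\eps2)^2n\ge(1-\eps)n$ vertices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:almost}}

We apply Proposition~\ref{prop:almost} along a nested sequence of random sets, an idea taken from iterative absorption \cite{BKLO}.

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Put $\rho:=1-\frac rk$ and $\eps:=\frac\mu8$; we may assume that $\rho+\mu\le1$. Take $\alpha$ from Proposition~\ref{prop:almost} for $\frac\mu4$ and $\frac\eps2$. Let $n_0$ be large in terms of $\mu$, and let $m^*:=\max\{n_0,2\alpha_r(G)/\alpha\}$. Starting from $V_0:=V(G)$, $L_0:=\emptyset$ and $\mu_0:=\mu$, we construct disjoint sets $V_i,L_i$ and numbers $\mu_i$ such that
\begin{enumerate}[label=(\alph*)]
\item $V(G)\setminus(V_i\cup L_i)$ has a factor;
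\item $|L_i|\le\eps|V_i|$;
\item every vertex of $V_i\cup L_i$ has at least $(\rho+\mu_i)|V_i|$ neighbours in $V_i$.
\end{enumerate}

Suppose that $m:=|V_i|\ge m^*$, and put $\mu_{i+1}:=\mu_i-m^{-1/3}$. Choose a uniformly random set $V_{i+1}\subset V_i$ of size $\floor{m/2}$, and let $V':=V_i\setminus V_{i+1}$. By concentration of the hypergeometric distribution and a union bound over at most $2m$ vertices, we can fix this choice so that every vertex of $V_i\cup L_i$ is adjacent to at least a $(\rho+\mu_{i+1})$-fraction of each of $V_{i+1}$ and $V'$. The sizes $|V_i|$ at least halve at each step, so $\mu_{i+1}\ge\mu-5n_0^{-1/3}\ge\frac\mu2$.

The graph $G[V'\cup L_i]$ has $m'$ vertices, where $\frac m2\le m'\le(1+2\eps)|V'|$. Its minimum degree is at least $(\rho+\frac\mu2)|V'|\ge(\rho+\frac\mu4)m'$, and $\alpha_r(G)\le\alpha m'$. By Proposition~\ref{prop:almost}, it has a tiling missing a set $L_{i+1}$ with $|L_{i+1}|\le\frac\eps2m'\le\eps|V_{i+1}|$. So (a)--(c) hold for $i+1$.

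The process stops when $|V_i|<m^*$. By (a) and (b), we then have a tiling missing fewer than $2m^*\le\max\{2n_0,4/\alpha\}\,\alpha_r(G)$ vertices.
\end{proof}

\section{Constructions}\label{sec:constructions}

As before, $(a,\varrho)$ denotes either $(\alpha_r,\varrho_r)$ or $(\alpha_r^*,\varrho^*_r)$. We begin with a standard sparse graph of Erd\H{o}s--Rogers type \cite{ER}.

\begin{lemma}\label{lem:sparse}
For every $\alpha>0$ and all large $n$ there is a $K_{r+1}$-free $n$-vertex graph $J$ with $a(J)\le\alpha n$ and $\Delta(J)\le r\log n$.
\end{lemma}

\begin{proof}
By \eqref{eq:holes} it suffices to treat $a=\alpha_r^*$. Take a random $r$-uniform hypergraph with edge probability $Dn^{1-r}$, where $D$ is a large constant. Given $r$ disjoint sets of size $\ceil{\alpha n/3}$, the probability that no edge meets all of them is at most $\exp(-D(\alpha/3)^rn)$. There are at most $(r+1)^n$ choices of these sets. Also, the expected number of Berge cycles of length $2$ or $3$ is $O(1)$. So with high probability every such choice of sets is met by an edge, all degrees are at most $\log n$, and the edges of these short cycles cover a set $Y$ of at most $\log n$ vertices.

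Delete the edges meeting $Y$, and replace each remaining edge by a clique to obtain $J$. As no short cycles remain, every clique of $J$ with at least two vertices lies within one edge. So $J$ is $K_{r+1}$-free. Finally, $\alpha_r^*(J)\le\ceil{\alpha n/3}+|Y|\le\alpha n$.
\end{proof}

\subsection{Lower bounds}

The first construction is that of \cite{HMWY}.

\begin{prop}\label{prop:space}
Let $0<\eta<1-\frac rk$ and $\alpha>0$. For all large $n$ there is an $n$-vertex graph $G$ with $\delta(G)\ge\eta n$ and $a(G)\le\alpha n$ in which every tiling misses $\Omega(n)$ vertices. Moreover, $G$ has a fan of size $\Omega(n)$ at every vertex.
\end{prop}

\begin{proof}
Add to $J$ all pairs meeting a fixed set $X$ of $\ceil{\eta n}$ vertices. Each $K_k$ has at least $k-r$ vertices in $X$, so a tiling covers at most $k|X|/(k-r)$ vertices. The fans can be taken inside $X$.
\end{proof}

For $a=\alpha_r$, the next lemma and proposition are essentially in \cite{CHKWY}. We give proofs that also cover holes.

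\begin{lemma}\label{lem:mindeg}
Let $q>r$ and $\eps,\alpha>0$. For all large $m$ there is a $K_q$-free $m$-vertex graph $H$ with $\delta(H)\ge(\varrho(q)-\eps)m$ and $a(H)\le\alpha m$.
\end{lemma}

\begin{proof}
If $\varrho(q)\le\eps$, use Lemma~\ref{lem:sparse}. Otherwise choose $\alpha'\ll\alpha,\eps$, and take a $K_q$-free graph $H_0$ of large order $h$ with at least $(\varrho(q)-\frac\eps4)\binom h2$ edges and $a(H_0)\le\alpha'h$. Repeatedly delete a vertex whose degree is less than $\varrho(q)-\frac\eps2$ times the current order. At most $(\varrho(q)-\frac\eps2)\binom{h+1}2$ edges are lost, so at least $\eps h^2/16$ edges remain. Thus the final graph $H'$ has $h'\ge h\sqrt{\eps/8}$ vertices.

Let $H$ be a blow-up of $H'$ on $m$ vertices whose classes are independent sets of sizes as equal as possible. It is $K_q$-free, and has the required minimum degree for large $m$. Put $s:=a(H')+1$. Any set of $rs\ceil{m/h'}$ vertices of $H$ meets at least $rs$ classes. Given $r$ such sets, we can therefore assign to each of them $s$ classes that it meets, using no class twice. It follows that $a(H)\le rs\ceil{m/h'}\le\alpha m$.
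\end{proof}

\begin{prop}\label{prop:cover}
Let $r\le k-2$ and $0<\eta<\frac1{2-\varrho(k-1)}$. For all small $\alpha>0$ and all large $n$ there is an $n$-vertex graph $G$ with $\delta(G)\ge\eta n$ and $a(G)\le\alpha n$ in which at least $\frac\alpha2n$ vertices lie in no $K_k$.
\end{prop}

\begin{proof}
Let $x:=\frac1{2-\varrho(k-1)}$ and $\eps:=x-\eta$. Note that $x<1$ by Tur\'an's theorem. Partition $n$ vertices into sets $X,Y,U$ with $|X|=\floor{xn}$ and $|U|=\ceil{\alpha n/2}$. On $X$ place a $K_{k-1}$-free graph $H$ from Lemma~\ref{lem:mindeg}, with $\delta(H)\ge(\varrho(k-1)-\eps)|X|$ and $a(H)\le\alpha n/(4r)$. Make $Y$ a clique, and join $X$ completely to $Y\cup U$.

The neighbourhood of each vertex of $U$ is $X$, so no such vertex lies in a $K_k$. Vertices of $Y\cup U$ have degree at least $|X|\ge\eta n$. Vertices of $X$ have degree at least $n-(1-\varrho(k-1)+\eps)xn\ge\eta n$.

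It remains to bound $a(G)$. Clearly $\alpha_r(G-U)\le\alpha_r(H)+r$. For holes, consider $r$ disjoint sets of size $r(\alpha_r^*(H)+1)$ in $G-U$. From each set that meets $Y$, pick a vertex of $Y$. The other sets, if there are any, lie in $X$. By subdividing one of them we see that $H$ has a clique with one vertex in each of them. In both settings, then, $a(G)\le|U|+r(a(H)+1)\le\alpha n$.
\end{proof}

The next construction generalises the one for triangles in \cite{HMWY}.

\begin{prop}\label{prop:div}
Let $r=k-1$, $\eta<\frac12$ and $\alpha>0$. For all large $n$ there is an $n$-vertex graph $G$ with $\delta(G)\ge\eta n$ and $\alpha_r^*(G)\le\alpha n$ that has no factor.
\end{prop}

\begin{proof}
Take $J$ from Lemma~\ref{lem:sparse}. Split $V(J)$ into sets $A,B$ of size at least $\frac n2-k$ with $k\nmid|A|$. Form $G$ by adding every pair inside $A$ or inside $B$ whose distance in $J$ is at least $3$. Then $\delta(G)\ge\frac n2-O(\log^2n)$ and $\alpha_r^*(G)\le\alpha n$.

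Consider a clique of $G$ that meets both $A$ and $B$. Any two of its vertices on the same side have a common $J$-neighbour on the other side, so the edge between them belongs to $J$. Hence it is a clique of $J$, and has at most $k-1$ vertices. Thus every $K_k$ lies in $A$ or in $B$, and there is no factor.
\end{proof}

These three propositions hold for all large $n$, and in particular for multiples of $k$. Together with the upper bounds from Section~\ref{sec:strategy}, they prove Theorem~\ref{thm:holes} and the first sentence of Theorem~\ref{thm:RTT}.

\subsection{Comparing the two lower bounds}

We need one estimate for Ramsey--Tur\'an densities. The graph below is the complex Bollob\'as--Erd\H{o}s graph of Liu, Reiher, Sharifzadeh and Staden \cite{LRSS}, with cross edges given by a half-space as in \cite{BE}. For even $r$, the bound already follows from \cite{LRSS}.

\begin{lemma}\label{lem:sphere}
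We have $\varrho_r(2r)\ge\frac14$.
\end{lemma}

\begin{proof}
Fix $0<\eps,\alpha<1$, let $d$ be large, and put $\omega:=e^{2\pi i/r}$. Consider the unit sphere of $\mathbb C^d$ with its uniform probability measure. By concentration of measure, there is $K=K(\alpha,r)\ge1$, independent of $d$, such that for $\theta:=K/\sqrt d$ the $\theta$-neighbourhood of any set of measure at least $\frac\alpha2$ has measure greater than $1-\frac1r$. For all large $m$, the sphere can be split into $m$ pieces of equal measure and diameter at most $\frac1d$ (see \cite[Section~2]{LRSS}). Pick a point in each piece, and let $A$ and $B$ be two copies of this set of points.

Join two vertices $x,x'$ on the same side if $|x'-\omega^jx|\le4\theta$ for some $1\le j\le r-1$. Join $x\in A$ to $y\in B$ if $\operatorname{Re}\langle x,y\rangle>\eps/\sqrt d$. For a uniformly random point $y$, the variable $\sqrt{2d}\operatorname{Re}\langle x,y\rangle$ tends in distribution to a standard normal as $d\to\infty$. So the graph has at least $(\frac12-\eps)m^2$ edges.

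Let $I$ be a set of at least $\frac\alpha2m$ vertices on one side. The $\theta$-neighbourhood of the union of their pieces has measure greater than $1-\frac1r$, so it contains $w,\omega w,\dots,\omega^{r-1}w$ for some $w$. Choosing a vertex of $I$ within distance $2\theta$ of each of these points gives an $r$-clique. Hence the graph has no $K_r$-free set of more than $\alpha m$ vertices.

For large $d$, adjacent vertices on the same side are more than $8\theta$ apart. So if $x$ belongs to a clique on one side, then the other vertices of that clique are within $4\theta$ of $\omega^jx$ for distinct values of $j\in\{1,\dots,r-1\}$. Such a clique therefore has at most $r$ vertices, and if it has exactly $r$, then their sum has norm at most $4r\theta$. A copy of $K_{2r}$ would consist of $x_1,\dots,x_r\in A$ and $y_1,\dots,y_r\in B$ with
\[
\frac{r^2\eps}{\sqrt d}<\operatorname{Re}\Big\langle\sum_ix_i,\sum_jy_j\Big\rangle\le\frac{16r^2K^2}d,
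\]
which is impossible for large $d$. As $\eps$ and $\alpha$ were arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of the last two assertions of Theorem~\ref{thm:RTT}]
For $q>r$ write $\kappa(q):=1/(1-\varrho_r(q))$, and let $x:=1/(2-\varrho_r(q))$. Join a $K_q$-free graph from Lemma~\ref{lem:mindeg} on $\floor{xn}$ vertices completely to a graph from Lemma~\ref{lem:sparse} on $n-\floor{xn}$ vertices. The result is $K_{q+r}$-free, has minimum degree $(x-o(1))n$, and has no $K_r$-free set of linear size. So $\varrho_r(q+r)\ge x$, that is, $\kappa(q+r)\ge\kappa(q)+1$.

Now let $3\le r\le k-2$ and $\tau:=1/(2-\varrho_r(k-1))$. Write $k-1=q+r(t-1)$ with $t\ge1$ and $r+1\le q\le2r$. Then
\[
\frac1{1-\tau}=1+\kappa(k-1)\ge t+\kappa(q)\qquad\text{and}\qquad\frac kr=t+\frac{q+1-r}r.
\]
So it suffices to compare $\kappa(q)$ with $(q+1-r)/r$.
\begin{itemize}
\item If $q\le2r-2$, then $\kappa(q)\ge1>(q+1-r)/r$.
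\item If $q=2r-1$, then $q\ge r+2$. Balogh and Lenz \cite{BL} proved that $\varrho_r(r+2)>0$, so $\kappa(q)>1=(q+1-r)/r$.
\item If $q=2r$, that is, if $k\equiv1\pmod r$, then Lemma~\ref{lem:sphere} gives $\kappa(q)\ge\frac43\ge1+\frac1r=(q+1-r)/r$. The second inequality is strict for $r\ge4$.
\end{itemize}
Hence $\tau\ge1-\frac rk$, with strict inequality unless $r=3$ and $k\equiv1\pmod3$.
\end{proof}

\section{Concluding remarks}

For $3\le r\le k-2$, Theorem~\ref{thm:RTT} shows that computing $\RTT_r(K_k)$ is equivalent to computing $\varrho_r(k-1)$. The latter is a long-standing problem in Ramsey--Tur\'an theory, which we leave open. The general bounds $1-1/\floor{\frac{k-2}r}\le\varrho_r(k-1)\le1-\frac r{k-2}$ from \cite{EHSSS} give
\[
1-\frac1{\floor{\frac{k-2}r}+1}\le\RTT_r(K_k)\le1-\frac r{k+r-2}.
\]

Conjecture~\ref{conj} is now decided for every pair $(r,k)$ except $r=3$ with $k\equiv1\pmod3$ and $k\ge7$. In the first such case, Lemma~\ref{lem:sphere} and the bound $\varrho_3(6)\le\frac13$ from \cite{EHSSS} give $\frac47\le\RTT_3(K_7)\le\frac35$. The conjectured value $\frac47$ is correct if and only if $\varrho_3(6)=\frac14$.

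Finally, \eqref{eq:holes} implies that $\varrho_r^*(q)\le\varrho_r(q)$. We do not know whether equality always holds. If it does, then $\RTT_r^*(K_k)$ and $\RTT_r(K_k)$ agree for all $2\le r\le k-2$.

\end{document}
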